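\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2.6cm,right=2.6cm,top=2.6cm,bottom=2.6cm]{geometry}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\def\tm#1{\item[{\rm (#1)}]}

\title{On the number of Schur groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
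A finite group is \emph{Schur} if all $S$-rings over it come from permutation groups. In 1974, P\"oschel asked for a list of these groups. We solve his problem up to a set of density zero. Consider the groups $C_{pqr}$ and $C_m\times D_{2d}$, where $p,q,r$ are distinct odd primes, $md=pqr$, and all prime divisors of $d$ are congruent to $1$ modulo~$4$. We prove that almost all of them are Schur and that almost all Schur groups are among them. Hence the number of Schur groups of order at most $x$ is asymptotic to $\frac{43}{32}x(\log\log x)^2/\log x$, and the proportion of nonabelian ones tends to $19/43$. We also show that the order of every Schur group has at most four prime divisors, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with identity $e$. Suppose that a partition of $G$ contains $\{e\}$, is preserved by inversion, and has class sums spanning a subring of $\mathbb{Z}G$. This subring is called an \emph{$S$-ring}. Schur~\cite{Schur} showed that, for any subgroup of $\sym(G)$ containing the right translations, the orbits of the stabilizer of $e$ form such a partition. The resulting $S$-rings are called \emph{schurian}, and Wielandt~\cite{Wi} found the first nonschurian ones. P\"oschel~\cite{Po} called $G$ a \emph{Schur} group if it admits no nonschurian $S$-ring, and proposed to determine all Schur groups.

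The abelian part of this problem is solved. The cyclic Schur groups were found in~\cite{EKP1}, a list of candidates in the noncyclic case was given in~\cite{EKP2}, and Ryabov~\cite{Ry3} has recently finished the classification. For nonabelian groups, most known results are necessary conditions. Ponomarenko and Vasil'ev~\cite{PV} proved that a Schur group is metabelian and that its order has at most seven prime divisors. Nilpotent groups are treated in~\cite{MP,Ry1,Ry2} and small groups in~\cite{Ziv}. The work closest to ours is Ryabov's paper~\cite{Ry}. It restricts the order of a dihedral Schur group and proves that $D_{2p}$ is Schur when $p$ is a Fermat prime or both $p$ and $(p-1)/4$ are prime. It is not known whether there are infinitely many such primes.

In this paper we determine the Schur groups up to a set of density zero. We write $C_n$, $D_n$, and $E_n$ for the cyclic, dihedral, and elementary abelian group of order $n$, with $D_2=C_2$, and count groups up to isomorphism. Let $\mathfrak{F}$ consist of the groups
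$$C_{pqr}\quad\text{and}\quad C_m\times D_{2d},$$
where $p,q,r$ are distinct odd primes, $md=pqr$, and every prime divisor of $d$ is congruent to~$1$ modulo~$4$. By Landau's theorem, the number of products $pqr\leq x$ is asymptotic to
$$\Pi(x)=\frac{x(\log\log x)^2}{2\log x}.$$

\begin{theo}\label{main1}
With $o(\Pi(x))$ exceptions, a group of order at most $x$ is Schur if and only if it belongs to $\mathfrak{F}$. The number of Schur groups of order at most $x$ is
$$\left(\frac{43}{32}+o(1)\right)\frac{x(\log\log x)^2}{\log x}.$$
Among them, the proportions of nonabelian and of dihedral groups tend to $19/43$ and $1/43$, respectively.
\end{theo}

Thus a Schur group chosen at random is nonabelian with probability about $0.44$. In particular, the question of Olshansky recorded in~\cite{Ry}, whether there are infinitely many nonabelian Schur groups, has a positive answer. Theorem~\ref{main1} is deduced from three further results. The first has no exceptions, and it lowers the bound of~\cite{PV} from seven primes to four.

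\begin{theo}\label{main2}
If the order of a Schur group has at least three odd prime divisors, then it equals $pqr$ or $2pqr$ for distinct odd primes $p,q,r$.
\end{theo}

The other two results involve explicit arithmetic conditions. Call an odd integer $v$ \emph{critical} if there are integers $k,\lambda$ with $2\leq k\leq v-2$ and $k(k-1)=\lambda(v-1)$ such that $\leg{v}{p}\neq-1$ for every odd prime $p$ dividing $k-\lambda$ exactly once. Put
$$\Lambda(m)=2m\prod_{d\mid m,\ d>1}(d-1)(2d-1).$$
An odd squarefree integer $n$ with at most three prime divisors is \emph{generic} if the following hold.
\begin{enumerate}
\tm{G1} Every prime $r\mid n$ exceeds $1000h^4$, where $h$ is twice the product of the prime divisors of $n$ smaller than $r$.
\tm{G2} For every prime $r\mid n$, no divisor $k>1$ of $\Lambda(n/r)$ is congruent to $0$ or $\pm1$ modulo~$r$.
\tm{G3} No divisor of $n$ is critical.
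\end{enumerate}
Divisors of a generic integer are generic.

\begin{theo}\label{main3}
Let $md$ be generic. Then $C_m\times D_{2d}$ is Schur if and only if every prime divisor of $d$ is congruent to $1$ modulo $4$.
\end{theo}

\begin{theo}\label{main4}
All but $o(\Pi(x))$ products of three primes not exceeding $x$ are generic.
\end{theo}

To prove Theorem~\ref{main3}, we describe all $S$-rings over the groups in question (Theorem~\ref{classification}). They are generalized wreath products built from circulant $S$-rings and $S$-rings of rank~$2$, apart from one additional family that needs three odd primes. The main tool is a comparison of the central idempotents of an $S$-ring with the representations that are faithful on the subgroup of largest prime order. Difference sets, the obstacle identified in~\cite{MP,PV,Ry}, are excluded by~(G3).

Section~2 collects background on $S$-rings. Section~3 deals with difference sets and proves Theorem~\ref{main4} by a sieve argument. Theorem~\ref{main2} is proved in Section~4. The description of $S$-rings is obtained in Section~5 and their schurity in Section~6. Section~7 proves Theorem~\ref{main1}, and Section~8 discusses what remains open.

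\section{$S$-rings}

Our terminology is that of~\cite[Section~2]{Ry}; see~\cite{CP,Wi} for the standard facts. We write $G^\#=G\setminus\{e\}$ and $\un{X}=\sum_{x\in X}x$. For $z\in\CC G$, let $z(g)$ be the coefficient of $g$ and $z^*=\sum_g\overline{z(g)}g^{-1}$. For $H\leq G$, put $e_H=\un{H}/|H|$. A set is \emph{$H$-saturated} if it is a union of $H$-double cosets.

Let $\cA$ be an $S$-ring over $G$. The classes of its partition $\cS(\cA)$ are the \emph{basic sets}, and $X(g)$ is the one containing $g$. Unions of basic sets are \emph{$\cA$-sets}, and subgroups of this form are \emph{$\cA$-subgroups}. The algebras $\QQ\cA$ and $\CC\cA$ are semisimple, and their central idempotents are fixed by~$*$. If $X$ is an $\cA$-set and $z\in\CC\cA$, then
$$\langle X\rangle,\qquad \rad(X)=\{g:gX=Xg=X\},\qquad \{g:gz=z\}$$
are $\cA$-subgroups. If $H$ is an $\cA$-subgroup and $X,Y$ are basic, then $|X\cap Hx|$ does not depend on $x\in X$, and $HX$, $HY$ are equal or disjoint. The $S$-ring induced on an $\cA$-section $S$ is denoted by $\cA_S$.

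The \emph{color} of a pair $(x,y)$ is $X(yx^{-1})$, and $\aut(\cA)$ is the group of color-preserving permutations of $G$. The $S$-ring $\cA$ is schurian if and only if $\aut(\cA)_e$ is transitive on every basic set. Equivalently, $S$-rings over $G$ may be viewed as association schemes invariant under a regular action of~$G$.

\begin{lemm}\label{known}
The following statements hold.
\begin{enumerate}
\tm{1} Sections of Schur groups are Schur~\cite{Po}. Schur groups are metabelian~\cite[Theorem~1.3]{PV}.
\tm{2} A noncyclic Schur $p$-group is $C_2\times C_{2^k}$, $C_3\times C_{3^k}$, $E_{27}$, a dihedral $2$-group, or a $2$-group of order at most $32$~\cite{Po,EKP2,PV,MP,Ry1}.
\tm{3} The group $C_n$ is Schur if $n$ is a product of at most three distinct primes~\cite{EKP1}.
\tm{4} The following groups are not Schur: $E_{27}\times C_p$ for a prime $p>3$; the Frobenius group $E_{16}\rtimes C_5$; and $D_{2p}$ for a prime $p>11$ with $p\equiv3\bmod4$~\cite[Theorem~3.3, Lemma~3.7, Corollary~5.3]{PV}.
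\end{enumerate}
\end{lemm}

The next lemma consists of the two Schur theorems on multipliers~\cite[Theorem~23.9]{Wi}.

\begin{lemm}\label{mult}
Let $X$ be a basic set of an $S$-ring $\cB$ over a cyclic group $A$. If $t$ is coprime to $|A|$, then $\{x^t:x\in X\}$ is a basic set. If $P\leq A$ has prime order $p$, then $X^{[p]}=\{x^p:x\in X,\ p\nmid|X\cap xP|\}$ is a $\cB$-set.
\end{lemm}

An $S$-ring is \emph{cyclotomic} if its basic sets are the orbits of some $K\leq\aut(G)$; it is then denoted by $\cyc(K,G)$. By the Leung--Man theorem~\cite{LM1,LM2}, an $S$-ring over a cyclic group has rank $2$, is cyclotomic, or is a nontrivial tensor or generalized wreath product. The last term means that, for some proper $S$-ring subgroup $U$ and nontrivial $S$-ring subgroup $L\leq U$, all basic sets outside $U$ are $L$-saturated.

\begin{lemm}\label{circ}
Let $\cB$ be an $S$-ring over a cyclic group $A$ of odd squarefree order $m$, and let $X\in\cS(\cB)$.
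\begin{enumerate}
\tm{1} If $\cB$ is primitive and $m>1$, then $\rk(\cB)=2$, or $m$ is prime and $\cB$ is cyclotomic.
\tm{2} $|X|$ divides $\Lambda(m)$.
\tm{3} If $z\in\QQ A$ and $z\un{X}=0$, then $z\,\un{\rad(X)}=0$.
\tm{4} If $M$ is the only minimal $\cB$-subgroup and $X\not\subseteq M$, then $X$ is $M$-saturated.
\tm{5} If $H$ is a $\cB$-subgroup of prime index $\ell$, $g\in A$ has order $\ell$, and $X\not\subseteq H$, then $\rad(X(g))\leq\rad(X)$.
\tm{6} If $m$ is a product of two primes and $N$ is a $\cB$-subgroup of prime order, then $\cB$ is cyclotomic or all basic sets outside $N$ are $N$-saturated.
\end{enumerate}
\end{lemm}

\begin{proof}
Statements (1) and (6) are immediate from the Leung--Man theorem. Put $S=\langle X\rangle/\rad(X)$. The image $\bar X$ of $X$ generates $S$ and has trivial radical, so $\cB_S$ is not a nontrivial generalized wreath product. By induction, $\cB_S$ is a tensor product of a cyclotomic $S$-ring over some $S_0$ and $S$-rings of rank $2$ over some $S_1,\ldots,S_k$. Moreover,
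$$\bar X=O\times S_1^\#\times\cdots\times S_k^\#,$$
where $O$ is an orbit on the generators of $S_0$. This gives (2).

The primitive roots of unity of a given squarefree order are linearly independent over $\QQ$. So no character of $S$ vanishes on $\un{\bar X}$, which gives (3). The group $S$ is generated by its minimal $\cB_S$-subgroups, which gives (4).

In (5), both radicals lie in $H$, and $S$ has a $\cB_S$-subgroup of index $\ell$. Hence $\ell$ does not divide the order of any $S_i$ of composite order with $i\geq1$. Therefore $\langle g\rangle\rad(X)$ is a $\cB$-subgroup. It contains $X(g)$, and so contains $\rad(X(g))$.
\end{proof}

\section{Difference sets}

A subset $Y$ of size $k$ in a group $A$ of order $v$ is a \emph{difference set} if $\un{Y}\,\un{Y}^*=ke+\lambda\un{A^\#}$ for some $\lambda$. It is \emph{nontrivial} if $2\leq k\leq v-2$. The following is the usual self-conjugacy argument (see~\cite[Chapter~VI]{BJL}).

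\begin{lemm}\label{diff}
Let $Y$ be a nontrivial difference set in a cyclic group $A$ of odd order $v$. Suppose that $Y^{-1}=Y^\theta$ for some $\theta\in\aut(A)$ centralizing every subgroup of prime order congruent to $3$ modulo $4$. Then $v$ is critical.
\end{lemm}

\begin{proof}
Let $p\nmid 2v$ be a prime dividing $k-\lambda$ exactly once. Let $\ell\mid v$ be a prime and $\chi$ a character of order $\ell$. Then $\alpha=\chi(\un Y)$ satisfies $\alpha\bar\alpha=k-\lambda$, and $p$ is unramified in $\QQ(\zeta_\ell)$. If $\ell\equiv3\bmod4$, then $\alpha=\bar\alpha$, which is impossible. So $\ell\equiv1\bmod4$. Complex conjugation cannot fix the prime ideals above $p$, so $p$ has odd order modulo $\ell$. Therefore $\leg{\ell}{p}=\leg{p}{\ell}=1$, and hence $\leg{v}{p}=1$.
\end{proof}

For cyclotomic $S$-rings of larger rank, the analogue of a difference set does not exist. We reduce this to the theorem of Carlitz, Lewis, Mills, and Straus~\cite{CLMS} on polynomials with minimal value sets, and include a proof of the case we need.

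\begin{lemm}\label{poly}
Let $\cB$ be an $S$-ring of rank at least $3$ over the additive group of $\FF_p$. Suppose that a partition of $\FF_p$ has at least two and at most $\rk(\cB)$ classes, and that its class sums span a $\cB$-module. Then some class is a singleton.
\end{lemm}

\begin{proof}
The nontrivial basic sets are the cosets of a subgroup of $\FF_p^*$ of order $m$ and index $k\geq2$. Take a class $Y$. The polynomial $f(t)=\sum_{y\in Y}(t-y)^m$ has degree $m$. It is constant on the classes because $t^m$ is constant on the basic sets. So it suffices to show that $f$ takes some value exactly once, and we may assume $m>1$.

Since $f$ takes at most $k+1$ values, $\Phi(f)=(t^p-t)g$ for a monic $\Phi$ of degree $k+1$ and some $g$ of degree $m-1$. After adding a constant to $f$, we may assume that $\Phi$ has no term of degree $k$. Then $\Psi(u)=u\Phi'(u)-(k+1)\Phi(u)$ has degree less than $k$, and differentiation gives
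$$\Psi(f)f'+fg=(t^p-t)\bigl(fg'-(k+1)f'g\bigr).$$
The left side has degree less than $p$, so both sides vanish. Hence $\Psi$ is linear and $f$ divides $\Psi(0)f'$. Thus $\Psi(0)=0$, $g$ is a scalar multiple of $f'$, and $ff''=(k+1)f'^2$. The multiplicity $\mu$ of any root of $f$ therefore satisfies $k\mu\equiv-1\equiv km\bmod p$, so $\mu=m$. Thus $f=\alpha(t-t_0)^m$ with $t_0\in\FF_p$.
\end{proof}

We turn to counting critical integers. We use the Brun--Titchmarsh inequality and the following form of the large sieve.

\begin{lemm}\label{large}
Let $I$ be a set of at most $T$ consecutive integers. For each $p$ in a finite set of primes, let $f_p:\mathbb{Z}/p\mathbb{Z}\to[0,1]$ have mean $\bar f_p$ and differ from $1$ on at most $\nu_p$ classes. If $\sum_p\nu_p\frac{\log p}{p}\leq\frac14\log T$, then
$$\sum_{t\in I}\prod_pf_p(t)\leq4T\prod_p\bar f_p.$$
\end{lemm}

\begin{proof}
Both sides are affine in each value of each $f_p$. So we may assume that all values are $0$ or $1$, and also that all $\bar f_p>0$. By the large sieve~\cite{MV}, the sum is at most $2T/\Sigma$, where $\Sigma=\sum_{q\leq\sqrt T}\prod_{p\mid q}(1-\bar f_p)/\bar f_p$ and $q$ runs over squarefree products of our primes. Form a random $q$ by including each $p$ independently with probability $1-\bar f_p$. Then $\Sigma\prod\bar f_p$ is the probability that $q\leq\sqrt T$. By Markov's inequality for $\log q$, this is at least $1/2$.
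\end{proof}

The weights $2^{-\omega}$ below are the familiar device, going back to Erd\H{o}s, for studying divisors in intervals (see~\cite{Ford}).

\begin{prop}\label{sieve}
For every $\varepsilon>0$ there is $\eta\in(0,1/10)$ with the following property. If $x$ is large enough and $m\leq x^\eta$ is odd and has at most two prime divisors, then $mr$ is critical for at most $\varepsilon x/\log x$ primes $r\leq x$.
\end{prop}

\begin{proof}
We ignore the primes $r\leq\sqrt x$. The \emph{mass} of a set of primes $r$ is its size divided by $x/\log x$. Given a set $\cP$ of primes, let $\omega(t)$ be the number of prime divisors of $t$ in $\cP$.

Suppose that $\sigma\geq20$, $\cP\subseteq[1,x^{1/\sigma}]$, and $\sum_{p\in\cP}1/(p-1)\leq\sigma$. Then
\begin{equation}\label{typical}
\text{the primes $r$ with $\omega(mr-1)>1.1\sigma$ have mass $O(\exp(-\sigma/500))$.}
\end{equation}
Indeed, let $i=\lfloor\sigma/20\rfloor$. By Brun--Titchmarsh, $\sum_r\binom{\omega(mr-1)}{i}\ll\frac{x}{\log x}\frac{\sigma^i}{i!}$, and each $r$ in question contributes at least $(1.05\sigma)^i/i!$.

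Let $v=mr$ be critical, with parameters $k,\lambda$. Put $a=\gcd(k,v-1)$ and $c=\gcd(k-1,v-1)$. These are coprime and $ac=v-1$. Replacing $k$ by $v-k$ interchanges them and preserves $k-\lambda=k(v-k)/(v-1)$, so we may assume $a\leq\sqrt v$. Write $k=ay$, $k-1=cu$, and $w=a-u$. Then $u,w$ are positive and coprime, and
$$k-\lambda=yw,\qquad uv+w=a^2y.$$
Criticality now gives, for every odd prime $p$:
\begin{gather}
\text{if $p\nmid mauw$ and $\leg{-uw}{p}=-1$, then $p\nmid y$ or $p^2\mid y$;}\label{cond1}\\
\text{if $p\mid w$ and $p^2\nmid w$, then $\leg{v}{p}\neq-1$.}\label{cond2}
\end{gather}
(In \eqref{cond2}, note that $p\mid y$ forces $p\mid v$.) We distinguish three ranges of $a$.

\smallskip
\noindent\textbf{Case 1: $a>x^{1/2-\eta}$.} Put $\sigma=\log(1/\eta)$, and let $\cP$ be the set of primes in $(x^\eta,x^{1/\sigma}]$. Then $\sum_{\cP}1/p=\sigma-\log\sigma+o(1)$. Consider the part of $mr-1$ composed of primes up to $x^\eta$. Its logarithm has mean $O(\eta\log x)$, by Brun--Titchmarsh for prime powers up to $\sqrt x$ and the trivial bound for larger ones. Discarding mass $O(1/\sigma)$, we may assume that this part is at most $x^{\eta\sigma}$ and, by \eqref{typical}, that $\omega(mr-1)\leq1.1\sigma$.

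Remove the primes up to $x^\eta$ from $a$. We get a divisor $a'\in[x^{1/2-2\eta\sigma},x^{1/2+\eta}]$ of $mr-1$ that is coprime to $c'=(mr-1)/a'$. So the number of remaining $r$ is at most
$$2^{1.1\sigma}\sum_{a'}2^{-\omega(a')}\sum_r2^{-\omega(c')}.$$
For fixed $a'$, write $r=r_0+a't$. Apply Lemma~\ref{large} to the primes $p\leq x^{1/\sigma}$ not dividing $a'$. Give weight $0$ to the class where $p\mid r$ and, if $p\in\cP$, weight $1/2$ to the class where $p\mid c'$. The inner sum is then
$$\ll\frac{x}{a'\log x}\,\sigma^{3/2}\exp(-\sigma/2).$$
By the same lemma, the sum of $2^{-\omega(a')}/a'$ over a dyadic interval is $\ll(\eta\log x)^{-1}\sigma^{1/2}\exp(-\sigma/2)$. There are $O(\eta\sigma\log x)$ such intervals, so the remaining mass is $O(2^{1.1\sigma}\sigma^3\exp(-\sigma))$. As $1.1\log2<0.8$, we can fix $\eta$ so that Case~1 has mass at most $\varepsilon/3$.

\smallskip
From now on $a\leq x^{1/2-\eta}$, and constants may depend on $\eta$. A pair $(u,w)$ determines $r$ modulo $a^2$, so it accounts for mass $O(1/\varphi(a^2))$. Write $r=r_0+a^2t$, where $t$ takes at most $T=2x/a^2\geq x^{2\eta}$ consecutive values. Then $c$ and $y$ are linear in $t$, with slopes $ma$ and $mu$. For $p\nmid mauw$, the conditions $p\mid r$, $p\mid c$, $p\mid y$ define three distinct classes of $t$ modulo~$p$.

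\smallskip
\noindent\textbf{Case 2: $\exp(j)<\log a\leq\exp(j+1)$ for a large integer $j$.} Put $z=\exp(j)$, and let $\cP$ be the set of primes in $(z^5,\exp(z/j^2)]$. Then $\sum_\cP1/p=j-O(\log j)$. The primes of $\cP$ dividing $mauw$ contribute $O(1)$ to this sum. Split the range of $a$ into $O(z)$ dyadic intervals $(B,2B]$.

We first discard some $r$. By \eqref{typical} with $\sigma=j$, those with $\omega(v-1)>1.1j$ have mass $O(\exp(-j/500))$. By Brun--Titchmarsh, those with $p^2\mid y$ for some $p\in\cP$, $p\nmid mauw$, have mass $\ll z^{-5}\sum_a1/a\ll z^{-4}$. We also discard the pairs $(u,w)$ for which
$$\omega(w)>10j,\quad\text{or}\quad p^2\mid w\text{ for some }p\in\cP,\quad\text{or}\quad\Bigl|\sum_{p\in\cP}\frac1p\leg{-uw}{p}\Bigr|>1.$$
There are $O(B^2z^{-5})$ such pairs in each dyadic interval. For the first condition, use the bound $2Bj^{10j}/(10j)!$ for the number of $w$. For the third, note that the sum of squares of the character sum over $u\leq2B$ is at most $2B\sum_\cP p^{-2}+|\cP|^2\ll Bz^{-5}$. Since $a/\varphi(a)\ll j$, all discarded pairs have mass $O(jz^{-4})$.

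For each remaining pair, apply Lemma~\ref{large} to $t$ and the primes $p\leq x^{\eta/100}$ not dividing $a$, with the following weights.
\begin{itemize}
\item Give weight $0$ to the class where $p\mid r$.
\item If $p\in\cP$ and $p\nmid mauw$, give weight $1/2$ to the class where $p\mid c$. If also $\leg{-uw}{p}=-1$, give weight $0$ to the class where $p\mid y$.
\item If $p\in\cP$, $p\mid w$, and $p\nmid m$, give weight $0$ to the classes where $\leg{v}{p}=-1$.
\end{itemize}
The hypothesis of the lemma holds because the logarithms of the primes of the last kind have sum at most $10j^{-1}\log x$. By \eqref{cond1} and \eqref{cond2}, the sum of $2^{-\omega(c)}$ over the remaining $r$ is
$$\ll\frac{x}{B^2\log x}\,j^{O(1)}z^{-1}2^{-\omega(w)}.$$
We have $1\leq2^{1.1j-\omega(a)-\omega(c)}$. Also, Lemma~\ref{large} gives $\sum_{t\leq2B}2^{-\omega(t)}\ll Bj^{O(1)}z^{-1/2}$. Summing over $a$ and $w$, we obtain mass $O(2^{1.1j}j^{O(1)}z^{-2})$ for each dyadic interval, and $O(j^{O(1)}z^{-0.2})$ for all of them. All our bounds are summable in $j$. So we can fix $j_0$ such that the values $j\geq j_0$ together have mass at most $\varepsilon/3$.

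\smallskip
\noindent\textbf{Case 3: $\log a\leq\exp(j_0)$.} There are boundedly many pairs $(u,w)$. For each of them, choose a finite set of primes $p\nmid 2a$ with $\leg{-uw}{p}=-1$ such that $\sum1/p$ is very large and $\sum1/p^2$ is very small. At most two of these primes divide $m$. By \eqref{cond1}, Lemma~\ref{large}, and Brun--Titchmarsh, the mass of the pair is as small as we please.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Fix $\varepsilon>0$, take $\eta$ from Proposition~\ref{sieve}, and put $y=\exp((\log\log x)^2)$. Consider the products $n=pqr\leq x$ with
$$y<p\leq q^\eta,\qquad q\leq x^{\eta/4},\qquad r>\sqrt x.$$
The sum of $1/pq$ over these pairs $(p,q)$ is asymptotic to $\frac12(\log\log x)^2$. So all but $o(\Pi(x))$ products of three primes have this form. They satisfy (G1) when $x$ is large.

For given $p,q$, Proposition~\ref{sieve} shows that $O(\varepsilon x/(pq\log x))$ primes $r$ make one of $r,pr,qr,pqr$ critical. Applied on dyadic intervals, it also shows that the reciprocals of the critical primes $p$ have sum $O(\varepsilon\log\log x)$. The same holds, for given $p$, for the primes $q$ such that $q$ or $pq$ is critical. So (G3) fails for $O(\varepsilon\Pi(x))$ integers $n$.

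If (G2) fails at a prime $\ell\mid n$, then $m=n/\ell\leq x/y$, and $\ell$ divides $k(k^2-1)$ for some divisor $k>1$ of $\Lambda(m)$. For given $m$ there are $O(\tau(\Lambda(m))\log x)$ such $\ell$, where $\tau$ is the divisor function. As $m$ is a product of two primes,
$$\tau(\Lambda(m))\ll\sum_{1<d\mid m}\bigl(\tau(d-1)^6+\tau(2d-1)^6\bigr).$$
Summing over $m\leq x/y$ gives $(x/y)(\log x)^{O(1)}=o(\Pi(x))$ failures.
\end{proof}

\section{Order of a Schur group}

Our nonschurian $S$-rings come from an abstract version of the construction used for cyclic groups in~\cite[Theorem~2.1]{EKP1}.

Let $s:G\to\{\pm1\}$ be a homomorphism. A transitive $G$-set is \emph{$s$-oriented} if it carries an association scheme with an algebraic automorphism $\alpha$ of order $2$ such that $g\in G$ fixes all basis relations when $s(g)=1$ and permutes them as $\alpha$ when $s(g)=-1$. It is \emph{doubly $s$-oriented} if it has a system of blocks such that the set of blocks is $s$-oriented for $G$, and a block is $s$-oriented for its stabilizer. We use three examples.
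\begin{enumerate}
\tm{O1} A transitive action of degree greater than $1$ of a group of odd order is $1$-oriented. A primitive such action is affine, so its orbital scheme is commutative and antisymmetric, and transposition serves as $\alpha$. In general, take the wreath product of a scheme of rank $2$ on a maximal block with the scheme on the blocks. Consequently, an imprimitive action of a group of odd order is doubly $1$-oriented.
\tm{O2} A solvable transitive action of odd prime degree is affine. The Paley scheme makes it $s$-oriented, where $s$ is the parity of permutations.
\tm{O3} The regular action of a group $S$ of order $4$, or of an elementary abelian $2$-group $S$ of order at least $4$, is $1$-oriented: use the orbital scheme and an involution in $\aut(S)$. If $|S|=4$, the action is also $s$-oriented for $s\neq1$. Indeed, $S$ lies in a subgroup $D_8\leq\sym(S)$ with center $\ker s$, and we use the orbital scheme of the other regular subgroup of this $D_8$.
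\end{enumerate}

\begin{lemm}\label{nonschur}
Suppose that $\Omega_1$ and $\Omega_2$ are doubly $s$-oriented $G$-sets and that $G$ is regular on $\Omega_1\times\Omega_2$. Then $G$ is not Schur.
\end{lemm}

\begin{proof}
Transport the scheme from one block of $\Omega_i$ to the others by elements $g\in G$, relabelling the relations by $\alpha$ when $s(g)=-1$. Form the wreath product with the scheme on the blocks. The two automorphisms $\alpha$ extend to commuting algebraic automorphisms of it. They grade its adjacency algebra as $\cF_i^0\oplus\cF_i^1\oplus\cF_i^2$. Here $\cF_i^0$ is fixed by both, while $\cF_i^1\neq0$ and $\cF_i^2\neq0$ are the $(-1)$-eigenspaces of the lower and the upper automorphism.

Matrices in $\cF_i^1$ are supported on the diagonal blocks and have zero row and column sums. Matrices in $\cF_i^2$ are constant on blocks and vanish on the diagonal ones. So $\cF_i^1$ and $\cF_i^2$ annihilate each other under both the ordinary and the entrywise product. Hence
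$$\mathcal W=(\cF_1^0\otimes\cF_2^0)\oplus(\cF_1^1\otimes\cF_2^2)\oplus(\cF_1^2\otimes\cF_2^2)\oplus(\cF_1^2\otimes\cF_2^1)$$
is the adjacency algebra of a scheme. The group $G$ acts trivially on $\cF_i^0$ and by $s$ on $\cF_i^1$ and $\cF_i^2$, so this scheme is $G$-invariant.

An automorphism of the scheme preserves both coordinate partitions, so it acts coordinatewise. Choose nonzero $x_j\in\cF_1^j$ and $y_j\in\cF_2^j$. An automorphism fixes $x_1\otimes y_2$, $x_2\otimes y_2$, and $x_2\otimes y_1$. Hence it multiplies $x_1,x_2$ by a common scalar and $y_1,y_2$ by its inverse. So every automorphism fixes $x_1\otimes y_1\notin\mathcal W$, and the scheme is not schurian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $G$ be a Schur group whose order has at least three odd prime divisors. It is solvable; let $H$ be a Hall subgroup of odd order and $2$-power index. If $|H|=n_1n_2$ with coprime $n_i>1$, then $H$ is regular on the product of its actions on the cosets of Hall subgroups of indices $n_1$ and $n_2$. By (O1) and Lemma~\ref{nonschur}, one of these actions is primitive, and so has prime power degree. Hence $|H|$ has exactly three prime divisors, and all three actions of $H$ on the cosets of Sylow complements are primitive. In particular, the Sylow subgroups of $H$ are elementary abelian.

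By Lemma~\ref{known}(2), a Sylow subgroup $P$ of nonprime order must be $E_9$ or $E_{27}$. The group $\mathrm{GL}_2(3)$ has no irreducible subgroup of odd order. So $P\cong E_{27}$, and $H$ acts on $27$ points as $E_{27}\rtimes C_{13}$, with kernel $K$ of prime order. Then $P\leq H'K$ centralizes $K$, contrary to Lemma~\ref{known}(4). Thus $|H|=pqr$. It remains to obtain a contradiction when $4$ divides $|G|$.

Suppose first that $H$ is not normal. The last term of the lower central series of $G$ is abelian, and its Sylow $2$-subgroup $N$ is nontrivial. Since $[N,G]=N$, the group $H$ acts nontrivially on $N$. So $N$ contains a nontrivial irreducible $\FF_2H$-module $V$, and $4\leq|V|\leq32$. As $H'$ centralizes $V$, the group $H/C_H(V)$ is cyclic of order dividing $|V|-1$. By Lemma~\ref{known}(4), this order is not $15$. So it is a prime, say $p$. Let $H=PH_1$ with $|P|=p$ and $|H_1|=qr$. The action of $VH$ on the cosets of $H_1$ is doubly $1$-oriented by (O1) and (O3), the blocks being the orbits of $V$. The action on the cosets of $VP$ is doubly $1$-oriented by (O1). This contradicts Lemma~\ref{nonschur}.

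So $H$ is normal, and we may assume $G=H\rtimes S$ with $|S|=4$. For $\ell\in\{p,q,r\}$, let $\Omega_\ell$ be the set of cosets of a subgroup of index $\ell$, and let $s_\ell$ be the parity of the action on it. Suppose that two of these homomorphisms coincide, say $s_q=s_r=s$. Then $\Omega_q\times\Omega_r$ is doubly $s$-oriented by (O2). The set $\Omega_p\times G/H$, with the orbits of $H$ as blocks, is doubly $s$-oriented by (O1) and (O3). Again Lemma~\ref{nonschur} gives a contradiction.

Finally, let $s_p,s_q,s_r$ be distinct. Then $S\cong E_4$, and $s_\ell(t)=-1$ for some $\ell>3$ and $t\in S$. Choose a Sylow basis containing $S$. The involution $t$ inverts its member $L$ of order $\ell$, and $\ell\equiv3\bmod4$. So $\ell\in\{7,11\}$ by Lemma~\ref{known}(4). Another member $L'$ has odd prime order not dividing $\ell-1$. It is normal in $LL'\langle t\rangle$, and so is centralized by $L=[L,t]$.

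We now use the construction of~\cite[Proposition~6.5]{Ry}. Let $K\leq\aut(LL')$ be the kernel of the Jacobi symbol, and let $D\subset L$ be the Paley difference set. The $K$-orbits on $LL'$, together with $DL't$ and $(L\setminus D)L't$, define an $S$-ring over $LL'\langle t\rangle$, namely a generalized wreath product over the section $LL'/L'$. An automorphism fixing $e$ acts coordinatewise on $L\times L'$. On $L$ it preserves or reverses the Paley tournament, so by Burnside's theorem it acts as an element of $\aut(L)$. If the $S$-ring were schurian, these elements would be transitive on $L^\#$ and would include inversion. Then $D^{-1}$ would be a translate of $D$, which is false (see~\cite[Lemma~3.3]{Ry}).
\end{proof}

\section{$S$-rings over $C_m\times D_{2d}$}

In this section and the next, $G=A\rtimes\langle b\rangle$, where $A$ is cyclic of generic order $n$ and $b$ is an involution. We assume that the automorphism $\theta$ of $A$ induced by $b$ centralizes the subgroups of prime order congruent to $3$ modulo~$4$. Every section of even order satisfies the same assumptions, and $b$ may be replaced by any other involution. Subgroups of odd order lie in $A$ and are normal.

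Let $\cA$ be an $S$-ring over $G$, and let $A_0$ be the largest $\cA$-subgroup of odd order.

\begin{theo}\label{classification}
One of the following statements holds.
\begin{enumerate}
\tm{1} There is an $\cA$-subgroup $L$ of even order with the following property. Put $L_0=L\cap A_0$ and $U=A_0L$. The basic sets in $U\setminus A_0$ are the sets $X(L\setminus L_0)$ with $X\in\cS(\cA_{A_0})$, and all basic sets outside $U$ are $L$-saturated.
\tm{2} $A=P\times P'\times Q$, where the factors have prime order and $P,P'$ are $\cA$-subgroups. Put $H=PP'$. For suitable involutions $b$ and $b'\in Q^\#b$, the basic sets outside $H$ are the sets $XPb$ and $XP'b'$ with $X\in\cS(\cA_H)$, and the $H$-cosets other than $H$, $Hb$, $Hb'$.
\end{enumerate}
\end{theo}

The proof is given at the end of the section. We begin with some notation.

Let $L$ be an $\cA$-subgroup of even order and $V=L\cap A$. The sets $LXL\cap A$, $X\in\cS(\cA)$, are $\theta$-invariant, and their sums multiplied by $e_L$ span $e_L\QQ\cA e_L$. Hence their images in $A/V$ are the basic sets of an $S$-ring, which we denote by $\cA/L$.

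For a character $\chi$ of $A$, let $\rho_\chi$ be the induced two-dimensional representation of $G$. The sum of the $\rho_\chi$ is the regular representation. For $z\in\CC G$ and $g\in A$, Fourier inversion gives
\begin{equation}\label{trace}
z(g)+z(g^\theta)=\frac1n\sum_\chi\overline{\chi(g)}\tr\rho_\chi(z).
\end{equation}
For an idempotent $F$, let $c_\chi(F)\in\{0,1,2\}$ be the rank of $\rho_\chi(F)$. If $F\in\QQ G$, this depends only on the order of $\chi$.

Let $z^\natural$ be obtained from $z$ by averaging its coefficients over each basic set. This is the orthogonal projection onto $\CC\cA$, and it commutes with left and right multiplication by $\cA$. So if $z$ is central in $\CC G$, then $z^\natural$ is central in $\CC\cA$. It acts on a primitive central idempotent $F$ of $\CC\cA$ by the scalar $(zF)(e)/F(e)$. By \eqref{trace}, we obtain two facts.
\begin{itemize}
\item For $g\in A$, the eigenvalues of $(g+g^\theta)^\natural$ lie in $\QQ(\zeta_{|g|})$.
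\item For $C\leq A$, the element $(\un{C^\#})^\natural$ has rational eigenvalues. So it is a linear combination of the primitive central idempotents of $\QQ\cA$.
\end{itemize}

If $n>1$, let $r$ be the largest prime divisor of $n$. Write $A=R\times A'$ with $|R|=r$, and put $h=2n/r$. Call $\chi$ \emph{singular} if it is nontrivial on $R$. Let $F$ be a central idempotent of $\QQ\cA$. For singular $\chi$, the rank $c_\chi(F)$ depends only on $\psi=\chi|_{A'}$; denote it by $c(\psi)$. Put
$$\gamma_F(g)=\sum_\psi c(\psi)\overline{\psi(g)}\in\mathbb{Z},\qquad g\in A'.$$
By \eqref{trace},
\begin{equation}\label{gamma}
\bigl|n(F(g)+F(g^\theta))-(r-1)\gamma_F(g)\bigr|\leq h.
\end{equation}

\begin{lemm}\label{flat}
Let $n>1$, and let $F\neq0$ be a central idempotent of $\QQ\cA$.
\begin{enumerate}
\tm{1} If $\gamma_F(g)\neq0$, then $g$ lies in an $\cA$-subgroup of order prime to $r$.
\tm{2} If $M$ is the only minimal $\cA$-subgroup and $e_MF=0$, then $c_\chi(F)\neq0$ for some singular~$\chi$.
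\end{enumerate}
\end{lemm}

\begin{proof}
(1) By \eqref{gamma} and (G1), $|F(x)|\geq1/(2h)$ for $x=g$ or $x=g^\theta$. Since $\sum_yF(y)^2=F(e)\leq1$, the set $X=X(x)$ has at most $4h^2$ elements. Put
$$z=e+(g+g^\theta+g^{-1}+g^{-\theta})^\natural.$$
Its eigenvalues lie in $\QQ(\zeta_{n/r})$, and so do all $\tr\rho_\chi(z^2)$. By \eqref{trace}, the function $a\mapsto z^2(a)+z^2(a^\theta)$ on $A$ is invariant under $\aut(R)$. It is nonnegative with sum at most $50$. Hence
$$z^2(a)\leq\frac{50}{r-1}<\frac1{(4h^2)^2}\qquad\text{for }a\in A\setminus A'.$$
On $W=\{e\}\cup X\cup X^{-1}$, the coefficients of $z$ are at least $1/(4h^2)$. So $W^2\cap A\subseteq A'$. It follows that the image of $\langle X\rangle$ in $G/A'$ has order at most $2$. Finally, $g\in\langle x\rangle\leq\langle X\rangle$.

(2) Otherwise $F=e_RF$. Then the $\cA$-subgroup $\{g:gF=F\}$ is nontrivial and contains $M$, which is absurd.
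\end{proof}

For dihedral groups, the first case of the next lemma is due to Wielandt~\cite{Wi2}.

\begin{lemm}\label{core}
Suppose that $\{e\}$, $M$, $G$ are the only $\cA$-subgroups, where either $M=G$ or $\{e\}<M<A$. Put $\Sigma=G^\#$ in the first case and $\Sigma=G\setminus M$ in the second. Then $\Sigma$ is a basic set.
\end{lemm}

\begin{proof}
We may assume $n>1$. When treating the second case, we may use the first, so $\rk(\cA_{G/M})=2$. In both cases no basic set lies in $Ab$. Indeed, in the first case such a set $Y$ would satisfy $YY^{-1}=\{e\}$, and the involution of $\langle Y\rangle$ would generate a proper $\cA$-subgroup.

Put $J=e-e_M$, and let $F$ be a primitive central idempotent of $\QQ\cA$ with $FJ=F$. If $r$ divides $|M|$, then $\gamma_F$ vanishes outside $\{e\}$ by Lemma~\ref{flat}(1). Otherwise it vanishes outside $M$. In that case $F(g)+F(g^\theta)$ is constant on $M^\#$ by Lemma~\ref{circ}(1) and \eqref{trace}, and so $\gamma_F$ is constant on $M^\#$ by \eqref{gamma}. Either way, $c_\chi(F)$ is the same for all singular $\chi$ that are nontrivial on $M\cap A$. For these $\chi$ we have $c_\chi(J)=2$, and for the other singular $\chi$ we have $c_\chi(J)=0$. By Lemma~\ref{flat}(2), either $J$ is a primitive central idempotent of $\QQ\cA$, or $J=F_1+F_2$ with $F_1,F_2$ primitive central and $c_\chi(F_1)=c_\chi(F_2)$ for all singular~$\chi$.

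Choose $C\leq A$ of prime order with $C^\#\subseteq\Sigma$, and put $T=(\un{C^\#})^\natural$. Both $J$ and $e_MT$ are constant on $\Sigma$.

Suppose that $J=F_1+F_2$, and put $z=F_1-F_2$. Then $T-e_MT=JT=\lambda J+\mu z$ for some $\lambda,\mu$, so $T-\mu z$ is constant on $\Sigma$. Hence $z$ has a constant value $z_0$ on the $\cA$-set $S=\{x\in\Sigma:T(x)=0\}$; note that $S$ is empty if $\mu=0$. By \eqref{trace},
\begin{equation}\label{smalltrace}
|z(g)+z(g^\theta)|\leq2/r\qquad\text{for all }g\in A.
\end{equation}
Every basic set outside $S$ contains an element $g\in A$ whose order is $1$ or a prime. For such $g$ we have $g^\theta=g^{\pm1}$, and $z=z^*$. So $|z(x)|\leq1/r$ for all $x\notin S$. Now $\sum_xz(x)=0$ and $\sum_xz(x)^2=J(e)\geq2/3$. These give $|z_0||S|\leq h$ and $z_0^2|S|\geq1/2$. Thus $S\neq\varnothing$ and $|z_0|\geq1/(2h)>3/r$. By \eqref{smalltrace}, $S\cap A=\varnothing$, contrary to the first paragraph.

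So $\QQ\cA J$ is a simple algebra. If $M=G$, the linear character of $G$ with kernel $A$ maps it onto $\QQ$, and hence $\rk(\cA)=2$. If $M<A$, then $JT$ is a multiple of $J$ vanishing on $M$, so $T=e_MT$ is constant on $\Sigma$. Let $Y\subseteq\Sigma$ be basic, and put $s=|Y\cap My|$ for $y\in Y$. Then $|Y\cap C|=(|C|-1)s/|M|$. By (G2), $|C|-1$ is coprime to $|M|$. So $s=|M|$ and $Y=\Sigma$.
\end{proof}

\begin{lemm}\label{two}
If $L=\langle b\rangle$ is an $\cA$-subgroup, then Statement~$(1)$ of Theorem~\ref{classification} holds for $L$.
\end{lemm}

\begin{proof}
Multiplication by $b$ on either side permutes the basic sets, so the assertion about $U=A_0L$ is clear. The sets $X\cup X^b$, $X\in\cS(\cA)$, span the centralizer of $b$ in $\cA$. They also define an $S$-ring over the direct product $A\times\langle b\rangle$. Let $Y$ be one of them with $Yb\neq Y$. By Lemma~\ref{mult}, $Y^{[2]}$ is an $\cA$-set in $A$, so it lies in $A_0$, and hence $Y\subseteq U$. Thus
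\begin{equation}\label{bsat}
(X\cup X^b)b=X\cup X^b\qquad\text{for every basic set }X\not\subseteq U.
\end{equation}
Put $e_\pm=(e\pm b)/2$. By \eqref{bsat}, $e_-\QQ\cA e_-\subseteq\QQ U$.

Let $X\not\subseteq U$ be basic, and write $LX=LW$ with $W\subseteq A$. Suppose that $LX\neq LXb$. Then the basic set $Z=LXL\cap A$ of $\cA/L$ is the disjoint union of $W$ and $W^\theta$. Put $f=\un W-\un{W^\theta}$ and $y=e_+f=fe_-\in\QQ\cA$. The elements
$$y^*y=f^*fe_-\qquad\text{and}\qquad y^*(\un Ze_+)y=f^*f\un Ze_-$$
lie in $\QQ U$. So both $f^*f$ and $f^*f\un Z$ lie in $\QQ A_0$. Since $Z\cap A_0=\varnothing$, we get $f^*f\un Z=0$, and hence $f\un Z=0$. By Lemma~\ref{circ}(3), the coefficients of $f$ sum to zero on each coset of $\rad(Z)$. But they equal $\pm1$ on $Z$, and $|\rad(Z)|$ is odd. This is a contradiction.

Thus $LX=LXL$, and by symmetry $XL=LXL$. If $bX\neq X$, then $bX=LXL\setminus X=Xb$. So $X^b=X$, contrary to \eqref{bsat}.
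\end{proof}

\begin{lemm}\label{comm}
Let $L$ be an $\cA$-subgroup of order $2v>2$ with $\rk(\cA_L)=2$, and put $V=L\cap A$. If $F\in\CC\cA$ is an idempotent with $Fe_L=0$, then
\begin{equation}\label{double}
\sum_{\chi|_V=\psi}c_\chi(F)=2\sum_{\chi|_V=1}c_\chi(F)
\end{equation}
for every nontrivial character $\psi$ of $V$. Moreover, $\cA$ is commutative.
\end{lemm}

\begin{proof}
The coefficients of $F$ on $L$ sum to zero. So for some $\lambda$ they equal $-\lambda$ on $L^\#$ and $(2v-1)\lambda$ at $e$. By \eqref{trace},
$$\sum_{\chi|_V=\psi}c_\chi(F)=\frac{2n}{v}\sum_{g\in V}F(g)\psi(g).$$
This is $4n\lambda$ for $\psi\neq1$ and $2n\lambda$ for $\psi=1$.

Note that $c_\chi(e_L)$ is $1$ if $\chi|_V=1$ and $0$ otherwise. Suppose that $\cA$ has an irreducible representation of degree greater than $1$, with central idempotent $F'$. Its degree is $2$, and it coincides with every $\rho_\chi$ in which it occurs. So these $\chi$ are either all trivial or all nontrivial on $V$. Then the nonzero idempotent $F'(e-e_L)$ violates \eqref{double}.
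\end{proof}

\begin{lemm}\label{top}
If $A_0=\{e\}$, then there is a unique minimal $\cA$-subgroup $L$. It has even order, $\rk(\cA_L)=2$, and all basic sets outside $L$ are $L$-saturated.
\end{lemm}

\begin{proof}
We use induction on $n$. Let $L$ be a minimal $\cA$-subgroup. It has even order $2v$, and $\rk(\cA_L)=2$ by Lemma~\ref{core}. If $v=1$, apply Lemma~\ref{two}. Let $v>1$, and put $V=L\cap A$ and $J=e-e_L$. By Lemma~\ref{comm}, $\cA$ is commutative. The product of $L$ with another minimal $\cA$-subgroup would be a subgroup of order divisible by $4$. So $L$ is unique.

Let $F\in\QQ\cA$ be a nonzero idempotent with $FJ=F$. We claim that $c_\chi(F)=c_\chi(J)$ for all singular $\chi$.

Suppose that $r\mid v$. Then $\gamma_F$ vanishes outside $\{e\}$ by Lemma~\ref{flat}(1). So $c_\chi(F)$ is the same for all singular $\chi$, and it is nonzero by Lemma~\ref{flat}(2). Apply \eqref{double} with $\psi$ nontrivial on $R$. The left side has $n/v$ equal terms, and $n/v$ is odd. So $c_\chi(F)=2$.

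Suppose that $r\nmid v$. Let $g\in A'\setminus V$ lie in an $\cA$-subgroup of order prime to $r$. By induction, $X(g)$ and $X(g^\theta)$ are $L$-saturated, so $F(g)=F(g^\theta)=0$. By \eqref{gamma} and Lemma~\ref{flat}(1), we conclude that $\gamma_F$ vanishes outside $V$. So for singular $\chi$, the rank $c_\chi(F)$ is a function $\kappa(\chi|_V)$. Among the characters extending a given character of $V$, the nonsingular ones make up the fraction $1/r$. Hence \eqref{double} forces $\kappa(\psi)=2\kappa(1)$ for $\psi\neq1$. By Lemma~\ref{flat}(2), $\kappa(1)=1$ and $\kappa(\psi)=2$. The claim follows.

Thus $\QQ\cA J$ is a field. The linear character of $G$ with kernel $A$ maps it onto $\QQ$, so $\QQ\cA J=\QQ J$. For a basic set $X\not\subseteq L$, the element $J\un X$ vanishes on $L$ and is therefore zero. So $X$ is $L$-saturated.
\end{proof}

\begin{lemm}\label{rank2}
If $L$ is an $\cA$-subgroup of even order with $\rk(\cA_L)=2$, then Statement~$(1)$ of Theorem~\ref{classification} holds for $L$.
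\end{lemm}

\begin{proof}
By Lemma~\ref{two}, we may assume $|L|=2v>2$. Then $\cA$ is commutative and $L\cap A_0=\{e\}$. Put $V=L\cap A$, $J=e-e_L$, and $U=A_0L$. Basic sets in $A_0$ commute with $\un L$, so they are $\theta$-invariant.

To describe $\cA_U$, assume for the moment that $G=U$, so $A=A_0\times V$. We write $\xi$ and $\psi$ for characters of $A_0$ and $V$, regarded as characters of $A$. Let $F$ be a primitive idempotent of $\CC\cA$ with $FJ=F$. By \eqref{double}, $c_\xi(F)=1$ for some $\xi$. The character of $\cA$ associated with $F$ is then $z\mapsto\tr\rho_\xi(zJ)$, with values in $\QQ(\zeta_{|A_0|})$. So $F$ has coefficients in this field, and $c_{\xi\psi}(F)=c_{\xi\bar\psi}(F)$ for all $\xi,\psi$.

Let $F'$ be the primitive idempotent of $\CC\cA_{A_0}$ with $F'F=F$. The restriction of $F$ to $A_0$ equals $\lambda F'$ for some $\lambda$. By \eqref{trace},
$$c_\xi(F)\equiv\sum_\psi c_{\xi\psi}(F)=2v\lambda\,\xi(F')\pmod 2.$$
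Since $c_\xi(F)\leq c_\xi(J)=1$, it follows that $c_\xi(F)=1$ for every $\xi$ with $\xi(F')=1$. So $F'$ determines $F$, that is, $F=JF'$. Hence $\CC\cA J=\CC\cA_{A_0}J$. Clearly also $\CC\cA e_L=\CC\cA_{A_0}e_L$. Therefore $\cA_U=\cA_{A_0}\oplus\cA_{A_0}\un{L^\#}$, as required.

Return to the general case. Let $X\not\subseteq U$ be basic, and put $s=|X\cap Lx|$ for $x\in X$. As $LX=XL$, we have $|X|=s|Z|$ for a basic set $Z$ of $\cA/L$. By Lemma~\ref{top} for $G/A_0$, the size of the image of $X$ in $G/A_0$ is divisible by $2v$, and hence so is $|X|$. By Lemma~\ref{circ}(2) and (G2), $|Z|$ is coprime to $v$. So $s\in\{v,2v\}$.

The coefficients of $\un X\,\un X^*$ on $L^\#$ are equal and have sum $|X|(s-1)$. If $s=v$, then $2v-1$ divides $|Z|v(v-1)$. So it divides $|Z|$, and hence $\Lambda(n/v)$. This contradicts (G2). Thus $s=2v$.
\end{proof}

\begin{lemm}\label{lift}
Let $N\leq A$ be an $\cA$-subgroup, and let bars denote images in $G/N$. Let $Y\in\cS(\cA)$, and suppose that $X(x)$ is $N$-saturated. If $|\bar Y\cap\bar x\bar Y|$ is coprime to $|N|$, then $Y$ is $N$-saturated.
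\end{lemm}

\begin{proof}
Put $s=|Y\cap Ny|$ for $y\in Y$. The coefficients of $\un Y\,\un Y^*$ on $Nx$ are equal and have sum $s^2|\bar Y\cap\bar x\bar Y|$. So the squarefree number $|N|$ divides $s^2$, and hence $s=|N|$.
\end{proof}

\begin{lemm}\label{minimal}
If there is no proper $\cA$-subgroup of even order, then $G\setminus A_0$ is a basic set.
\end{lemm}

\begin{proof}
We use induction on $|A_0|$. The case $A_0=\{e\}$ is Lemma~\ref{core}. Otherwise, let $Y\subseteq G\setminus A_0$ be basic, and let $M\leq A_0$ be a minimal $\cA$-subgroup. By induction, $YM=G\setminus A_0$. So $|Y|/|G\setminus A_0|$ has denominator dividing $|M|$. If there are two choices for $M$, their orders are coprime, and we are done. Suppose that $M$ is unique.

Let $M\neq A_0$. By Lemma~\ref{circ}(4), $X(x)$ is $M$-saturated for $x\in A_0\setminus M$. In $G/M$ we have
$$|\bar Y\cap\bar x\bar Y|=|\bar Y|=|A_0:M|\,(|G:A_0|-1),$$
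which is coprime to $|M|$ by (G2). So Lemma~\ref{lift} applies. If $M=A_0\neq A$, then Lemma~\ref{core} applies.

It remains to treat the case in which $\cB=\cA_A$ is a primitive $S$-ring over $A$. Suppose that $Ab$ is not basic. Consider the partition of $A$ into the sets $W$ such that $Wb$ is basic. Its class sums span a $\QQ\cB$-module $\mathcal V$ with $\mathcal V\mathcal V^*\subseteq\QQ\cB$. By Lemma~\ref{circ}(1), $(e-e_A)\QQ\cB$ is a field of degree $\rk(\cB)-1$. Multiplication by $z^*$, for a nonzero $z\in(e-e_A)\mathcal V$, embeds $(e-e_A)\mathcal V$ in this field, because $zz^*$ is invertible there. So the partition has at most $\rk(\cB)$ classes.

If $\rk(\cB)\geq3$, some class is a singleton by Lemma~\ref{poly}. If $\rk(\cB)=2$, there are two classes, and they are difference sets of different sizes. So each $Wb$ is closed under inversion, that is, $W^{-1}=W^\theta$. By Lemma~\ref{diff} and (G3), some class is again a singleton. Thus some $\{y\}\subseteq Ab$ is basic. The involution of $\langle y\rangle$ then generates a proper $\cA$-subgroup, a contradiction.
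\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
We use induction on $n$. By Lemma~\ref{top} for $G/A_0$, there is an $\cA$-subgroup $U>A_0$ such that $\rk(\cA_{U/A_0})=2$ and $|U:A_0|=2v$. Let $L\leq U$ be an $\cA$-subgroup of least possible even order. We may assume $b\in L$. Then $U=A_0L$. Put $N=L\cap A_0$, and let bars denote images in $G/N$. By Lemma~\ref{minimal}, $L\setminus N$ is a basic set. By Lemma~\ref{rank2}, Statement~(1) holds for $\bar L$ in $\bar G$. So it holds for $L$ in $G$, provided that every basic set $Y\not\subseteq A_0$ is $N$-saturated.

Apply Lemma~\ref{lift} with $x=b$. If $Y\not\subseteq U$, then $|\bar Y\cap\bar b\bar Y|=2v|Z|$ for a basic set $Z$ of $\cA/L$. If $Y\subseteq U$, this number is $(2v-2)|\bar X|$ for a basic set $\bar X$ in $\bar A_0$. By Lemma~\ref{circ}(2) and (G2), it is coprime to $|N|$, except when $v=1$ and $Y\subseteq A_0b$.

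So we may assume that $v=1$ and that some basic set $Y\subseteq A_0b$ is not $N$-saturated. We show that Statement~(2) holds. For a basic set $X$, put $s_X=|X\cap Nx|$, where $x\in X$. Choose a prime $\ell$ dividing $|N|$ but not $s_Y$. Call a basic set $X\subseteq U$ \emph{special} if $\ell\nmid s_X$. By Lemma~\ref{circ}(2) and (G2), a special set has size prime to~$\ell$.

Let $K\leq A_0$ be the largest $\cA$-subgroup of order prime to $\ell$, and put $H=KN$. If $X\subseteq A_0$ is special, then $X^{[\ell]}$ is a nonempty subset of $K$ by Lemma~\ref{mult}, so $X\subseteq H$. Conversely, every basic set in $\bar H$ is the image of a special set in $K$, because $\ell\nmid|K\cap N|$.

It follows that every element of $\cA_{A_0}$ maps to a scalar in $\FF_\ell[U/H]$. If $Y'\subseteq A_0b$ is special, then $\un{Y'}$ maps to a nonzero multiple of $\un{Z'}b$ for some $Z'\in\cS(\cA_{A_0/H})$. Let $Z$ correspond to $Y$ in this way. Since $\un Y\,\un{Y'}^*\in\cA_{A_0}$, we get
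$$|Z||Z'|\equiv|Z\cap Z'|\pmod\ell.$$
So $Z=Z'$ and $|Z|\equiv1\bmod\ell$. By (G2), $|Z|=1$. Thus all special sets in $A_0b$ lie in a single coset $Hy$. Since $Y^{-1}$ is special, $G_1=H\cup Hy$ is an $\cA$-subgroup.

Suppose that $Hy=Hb$. Then $\bar Y=\bar X\bar b$ for a special set $X\subseteq H$. The coefficients of $\un X^*\un Y$ on $Nb$ have sum $s_Xs_Y|\bar X|$, which is prime to $\ell$. This is impossible, because $Nb$ is a basic set.

So $Hy\neq Hb$. Hence $H<A_0$, and $|H|$ has at most two prime divisors. By induction, Statement~(1) holds for $\cA_{G_1}$. So the basic sets in $Hy$ are the sets $XN'b'$ with $X\in\cS(\cA_H)$, for an $\cA$-subgroup $N'\leq H$ and an involution $b'$. We have $|N'|\geq|N|$ by the choice of $L$, and $\ell\nmid|N'|$ because $Y$ is special. Therefore $H=N\times N'$, both factors have prime order, and $A_0=A=H\times Q$ with $|Q|$ prime.

As $|N|=\ell$, all basic sets outside $G_1$ are $N$-saturated. In particular, those in $Hb$ are the sets $XNb$. The image of $N'b'$ in $\bar G$ is the whole coset $\bar H\bar y$. So $\bar H\bar y\bar b$ is a basic set in $\bar A$. By Lemma~\ref{mult}, so is every nontrivial $\bar H$-coset in $\bar A$. Multiplying by $\bar b$, we see that all $H$-cosets other than $H$, $Hb$, $Hb'$ are basic sets.

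Finally, write $b'=uu'qb$ with $u\in N$, $u'\in N'$, $q\in Q^\#$. Since $b'$ is an involution, $\theta$ inverts each of $u,u',q$. Replacing $b$ by $ub$ and $b'$ by $u'^{-1}b'$, we obtain Statement~(2).
\end{proof}

\section{Schurity of $C_m\times D_{2d}$}

\begin{proof}[Proof of Theorem~\ref{main3}]
All prime divisors of $md$ exceed $11$, so necessity follows from Lemma~\ref{known}(1) and~(4). For sufficiency, we keep the notation of Section~5 and show that $\Gamma=\aut(\cA)_e$ is transitive on each basic set.

Suppose that Statement~(2) of Theorem~\ref{classification} holds. By Lemma~\ref{circ}(6), $\cA_H=\cyc(K,H)$ for some $K\leq\aut(H)$. Extending $K$ trivially to $Q\langle b\rangle$, we get a subgroup of $\Gamma$. All basic sets outside $H\langle b'\rangle$ are $P$-saturated. So we obtain an automorphism of $\cA$ by multiplying one right coset of $H\langle b'\rangle$ on the right by an element of $P$ and fixing all other points. The same holds for $H\langle b\rangle$ and $P'$. Together with $K$, those of these maps that fix $e$ generate a group that is transitive on each basic set.

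Now suppose that Statement~(1) holds. We may assume $b\in L$. Put $V=L\cap A$ and $2v=|L:L_0|$, and write $X_A=X\cap A$. Let $\mathcal D$ be the space of all $z\in\QQ A$ with $z(e+b)\in\QQ\cA e_L$. It is spanned by the elements $\un{XV}$ with $X\in\cS(\cA_{A_0})$ and $\un{Z_A}$ with $Z\not\subseteq U$ basic. It is a module over $\cA_{A_0}$. It is also closed under multiplication, because each $Z_A$ is $\theta$-invariant and $V$-saturated.

Hence $\QQ\cA_{A_0}+\mathcal D$ is an algebra. Its basis consists of the sums of the nonempty sets $X_A$, $X\in\cS(\cA)$. So these sets define an $S$-ring $\cB$ over $A$, which is schurian by Lemma~\ref{known}(3). For each $X\in\cS(\cA)$, the set $(X\setminus A)b$ is a $\cB$-set, and $\theta$ permutes $\cS(\cB)$ by Lemma~\ref{mult}. Therefore every $f\in\aut(\cB)$ extends to an automorphism
$$\hat f:b^ia\mapsto b^ia^f\qquad(a\in A,\ i\in\{0,1\})$$
of $\cA$. In particular, $\Gamma$ is transitive on each $X_A$.

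A basic set contained in $Ab$ occurs only when $v=1$, and it has the form $bXL_0$ with $X\in\cS(\cA_{A_0})$. The maps $\hat f$ fixing $e$ are transitive on $bX$. Multiplying $Ab$ on the right by an element of $L_0$ and fixing $A$ pointwise also gives an element of $\Gamma$. So $\Gamma$ is transitive on $bXL_0$.

It remains to treat a basic set meeting both $A$ and $Ab$. Given an element $x\in Ab$ of such a set, we must move it into $A$ by an element of $\Gamma$. Here $A_0\neq A$, so $|A_0|$ has at most two prime divisors. If $v>1$, put $N=L_0$. If $v=1$, let $N$ be the intersection of $A_0$ with all the groups $\rad(Z_A)$, where $Z\not\subseteq U$ is basic.

We claim that $\theta$ fixes every basic set of $\cA_{A_0/N}$. For $v>1$, this follows from the commutativity of $\cA_{G/L_0}$ (Lemma~\ref{comm}). Let $v=1$. There is a basic set $Z\not\subseteq U$ with $\rad(Z_A)\cap A_0=N$. This is obvious unless $|A_0|$ is composite, and then it follows from Lemma~\ref{circ}(5). For $X\in\cS(\cA_{A_0})$, the product $\un X\,\un Z$ is a combination of $L$-saturated sets. So $\un X\,\un{Z_A}$ is $\theta$-invariant, that is, $(\un X-\un{X^\theta})\un{Z_A}=0$. Lemma~\ref{circ}(3) gives $(\un X-\un{X^\theta})\un N=0$, proving the claim.

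Next, there is $f\in\aut(A_0)$ that fixes all basic sets of $\cA_{A_0}$ and induces $\theta$ on $A_0/N$. This is clear if $N=\{e\}$ or $N=A_0$. Otherwise we use Lemma~\ref{circ}(6). If $\cA_{A_0}=\cyc(K,A_0)$, we can take $f\in K$, because $A_0/N$ has prime order. In the other case, let $f$ be trivial on $N$ and equal to $\theta$ on its complement. Note that
\begin{equation}\label{flip}
u^fl\in Nlu\qquad\text{for all }u\in A_0,\ l\in Ab.
\end{equation}

Let $v=1$, so that $x\notin U$. Map $b^iux$ to $b^iu^fbx$ for $u\in A_0$ and $i\in\{0,1\}$, and fix all points outside $Ux$. This preserves the colors inside $Ux$. By \eqref{flip}, it fixes every right coset of $NL$. All basic sets outside $U$ are $NL$-saturated, so the other colors are preserved too. This element of $\Gamma$ sends $x$ to $bx\in A$.

Let $v>1$. Choose $l\in L\setminus A$ with $lx\notin A_0$. Interchange $ux$ and $u^flx$ for all $u\in A_0$, and fix all other points. This preserves the colors of pairs inside an $A_0$-coset. The other colors depend only on the images in $G/L_0$. Identify $Ux/L_0$ with $L/L_0\times A_0/L_0$ by $(l',u)\mapsto l'ux$. The scheme on this set is the tensor product of a scheme of rank $2$ and the scheme of $\cA_{A_0/L_0}$. By \eqref{flip}, our map acts on it as a transposition of the first coordinate. So it preserves the colors inside $Ux$ and fixes every right $L$-coset. Thus it belongs to $\Gamma$, and it sends $x$ to $lx\in A$.
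\end{proof}

\section{Proof of Theorem~\ref{main1}}

We first show that the remaining candidates are few. The Brun--Titchmarsh inequality gives the estimate
\begin{equation}\label{bt}
\sum_{p\leq x,\ p\equiv1\bmod k}\frac1p\ll\frac{\log\log x}{\varphi(k)},
\end{equation}
uniformly in $k$.

\begin{lemm}\label{few}
There are $O(x\log\log x/\log x)$ Schur groups whose order is at most $x$ and has at most two odd prime divisors.
\end{lemm}

\begin{proof}
Let $G$ be such a group. Write $|G|=2^an_1n_2$, where $n_1\leq n_2$ are coprime and each is $1$ or an odd prime power. The last term $N$ of the lower central series of $G$ is abelian. By the Gasch\"utz--Schenkman theorem~\cite[VI.7.15]{Hup}, $G=N\rtimes H$ with $H$ nilpotent. By Lemma~\ref{known}(2), there are $O(\tau(|G|))$ possibilities for $N$ and $H$, and $H$ has a bounded number of generators. We count the actions of $H$ on the Sylow subgroups $N_p$ of $N$.

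Since $[N_2,H]=N_2$, either $N_2$ is trivial or $\aut(N_2)$ is not a $2$-group. So $|N_2|\leq32$, and there are $O(1)$ actions on $N_2$. For odd $p$, the Sylow $p$-subgroup of $G$ is abelian, so $H$ acts on $N_p$ through a group of order prime to $p$. If $N_3$ is noncyclic, this leaves $O(1)$ actions up to conjugacy. Indeed, either $|N_3|\leq27$ or $|\aut(N_3)|$ is $4$ times a power of $3$.

If $p$ is odd and $N_p$ is cyclic, the action is a homomorphism $H\to C_{p-1}$. A Sylow subgroup $S$ of $H$ has $O(\tau(|S|))$ homomorphisms into a given cyclic group, up to $\aut(S)$. Only the Sylow $2$-subgroup can act on two such groups $N_p$. In that case we normalize its action on one of them, and $O(\gcd(2^a,p-1))$ actions remain on the other. So the number of groups $G$ of the given order is
$$\ll\tau(|G|)^{O(1)}\delta,$$
where $\delta=\gcd(2^a,p-1)$ if $n_1>1$ is a power of $p$, and $\delta=1$ if $n_1=1$.

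We have $n_1\leq\sqrt{x/2^a}$ and $\log(2x/2^a)\gg\log x/(a+1)$. So summation over $n_2$ gives
$$\ll\frac{x}{\log x}\sum_a\frac{(a+1)^{O(1)}}{2^a}\sum_{n_1}\frac{\tau(n_1)^{O(1)}\delta}{n_1}.$$
By \eqref{bt} with $k=2^i$, $i\leq a$, the inner sum is $O((a+1)\log\log x)$.
\end{proof}

By Theorem~\ref{main2} and Lemma~\ref{few}, it suffices to consider groups of order $n$ or $2n$, where $n=pqr$ and $p<q<r$ are odd primes. By H\"older's description of groups of squarefree order, there are $O(1)$ such groups unless $q\equiv r\equiv1\bmod p$, in which case there are $O(p)$.

Consider the latter case. For $p\leq x^{1/10}$, the Brun--Titchmarsh inequality and \eqref{bt} bound the number of pairs $(q,r)$ by $O(x\log\log x/(p^3\log x))$. For larger $p$, it is trivially $O(p^{-3}x\log x)$. Multiplying by $p$ and summing, we obtain $o(\Pi(x))$ groups. So, by Theorem~\ref{main4}, only $o(\Pi(x))$ groups of order at most $x$ have nongeneric $n$.

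If $n$ is generic, then $\gcd(n,\varphi(n))=1$ by (G2). So the groups of order $n$ and $2n$ are $C_n$ and the groups $C_m\times D_{2d}$ with $md=n$. By Lemma~\ref{known}(3) and Theorem~\ref{main3}, the Schur groups among them are exactly those in $\mathfrak F$. This proves the first assertion.

The triples of residues of $(p,q,r)$ modulo $4$ are asymptotically equidistributed, by the prime number theorem for arithmetic progressions. So the average number of admissible divisors $d$ of $n$ tends to $(3/2)^3$. Since $\Pi(x/2)\sim\Pi(x)/2$, the number of groups in $\mathfrak F$ of order at most $x$ is asymptotic to
$$\Pi(x)+\frac{27}{8}\cdot\frac{\Pi(x)}2=\frac{43}{16}\Pi(x).$$
The abelian groups $C_n$ and $C_{2n}$ contribute $\frac{24}{16}\Pi(x)$, and the dihedral groups contribute $\frac1{16}\Pi(x)$. This completes the proof.

\section{Further discussion}

\subsection{Orders of Schur groups}
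By Theorem~\ref{main1}, the bound of four prime divisors is attained by infinitely many dihedral groups. In particular, the case of three primes allowed by~\cite[Theorem~1.2]{Ry} does occur. Theorem~\ref{main2} suggests the following question: if there is a Schur group of order $n$, must $C_n$ be Schur? By Theorem~\ref{main2} and~\cite{EKP1}, only orders with exactly two odd prime divisors remain to be considered.

\subsection{The exceptional groups}
Theorem~\ref{main1} does not give a complete list of Schur groups. It says nothing about a family of density zero, such as the dihedral $2$-groups or the nonabelian groups of order $pq$ with $p,q$ odd. Some exceptions inside $\mathfrak F$ are also unavoidable. For example, $D_{74}$ is not Schur~\cite[Section~8.2]{Ry}, so no group in $\mathfrak F$ with $37\mid d$ is Schur. An exact classification would have to decide which cyclic groups contain the difference sets responsible for such examples.

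\end{document}
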